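\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{exa}[thm]{Example}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\NE}{\mathrm{ne}}
\newcommand{\SE}{\mathrm{se}}
\newcommand{\init}{\operatorname{in}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fm}{\mathfrak{m}}

\begin{document}
\title{Chains in fillings of moon polyominoes and the rigidity of multitriangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the conjecture of Pilaud and Santos that every $k$-triangulation of a convex polygon is generically minimally rigid in dimension $2k$. More generally, a $01$-filling of a moon polyomino with row lengths $1,2,\ldots,n-1$ encodes a graph on $n$ vertices, and we show that this graph is generically stress-free in dimension $2k$ if the filling has no northeast chain of length $k+1$. The proof combines the invariance of the number of such fillings under permutations of the rows with a degeneration of squared distances. By reduction modulo $2$ we also show that the $k$-triangulations index the components of an initial ideal of symmetric minors, all with multiplicity $2^{n-2k-1}$, and that a graph which is $d$-hyperconnected in characteristic $2$ is rigid in $\RR^d$.
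\end{abstract}

\section{Introduction}\label{S:intro}

We draw the elements of $\ZZ^2$ as unit boxes and call a finite set of boxes a \emph{polyomino}. It is a \emph{moon polyomino} if all its rows and columns are intervals and if, of any two rows, one occupies a subset of the columns occupied by the other. Stack polyominoes and Ferrers shapes are special cases. A \emph{filling} puts a $0$ or a $1$ in each box, with no restriction on the row and column sums, and we identify it with its set of $1$-boxes. An \emph{ne-chain} is a sequence of $1$-boxes that moves strictly up and strictly to the right at each step and whose bounding rectangle lies in the polyomino. An \emph{se-chain} is defined in the same way, with ``down'' in place of ``up''. We write $\NE(T)$ and $\SE(T)$ for the largest number of boxes in an ne-chain and in an se-chain of a filling $T$.

Suppose that the rows of a moon polyomino $\cM$ have lengths $1,2,\ldots,n-1$ in some order. Then so do its columns. Give the label $i$ to the row of length $n-i$ and the label $j$ to the column of length $j-1$. Column $j$ meets the $j-1$ longest rows, so it meets row $i$ exactly when $i<j$. The boxes of $\cM$ are thereby identified with the pairs in $[n]=\{1,\ldots,n\}$ (see Figure~\ref{fig:shapes}), and a filling $T$ becomes a simple graph $G(T)$ on $[n]$.

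\begin{figure}[h]
\[
\begin{array}{ccccc}
\begin{array}{cccc}45&&&\\35&34&&\\25&24&23&\\15&14&13&12\end{array}
&\qquad&
\begin{array}{cccc}15&14&13&12\\25&24&23&\\35&34&&\\45&&&\end{array}
&\qquad&
\begin{array}{cccc}&45&&\\23&25&24&\\13&15&14&12\\&35&34&\end{array}
\\[9mm]
\text{a. }\vartriangle_5&&\text{b. }\triangledown_5&&\text{c. A moon polyomino}
\end{array}
\]
\caption{Three polyominoes with row lengths $1,2,3,4$. Each box is shown by its pair $ij$.}
\label{fig:shapes}
\end{figure}

Our main result concerns these graphs as frameworks of bars and joints. Place the vertices of a graph $G$ at generic points $p_1,\ldots,p_n\in\RR^d$, where $n\ge d+1$. A \emph{stress} is an assignment of real numbers $\omega_{ij}=\omega_{ji}$ to the edges such that $\sum_{j:\,ij\in G}\omega_{ij}(p_i-p_j)=0$ for every $i$. The graph is \emph{$d$-independent} if its only stress is zero. It is \emph{$d$-rigid} if every continuous motion of the points that preserves the lengths of the edges preserves all distances, and \emph{minimally $d$-rigid} if, in addition, the deletion of any edge destroys this property. A graph is minimally $d$-rigid if and only if it is $d$-independent and has $dn-\binom{d+1}{2}$ edges~\cite{AR}.

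Throughout the paper, $k\ge1$ and $n\ge 2k+1$.

\begin{thm}\label{T:main}
Let $\cM$ be a moon polyomino with row lengths $1,2,\ldots,n-1$ and let $T$ be a filling of $\cM$ with $\NE(T)\le k$ or $\SE(T)\le k$. Then $G(T)$ is $2k$-independent. If $T$ is maximal under inclusion among the fillings with $\NE\le k$, or among those with $\SE\le k$, then $G(T)$ is minimally $2k$-rigid.
\end{thm}

Edges $i_1j_1,\ldots,i_mj_m$ form an \emph{$m$-crossing} if $i_1<\cdots<i_m<j_1<\cdots<j_m$, and an \emph{$m$-nesting} if $i_1<\cdots<i_m<j_m<\cdots<j_1$. The ne-chains of the triangular shape $\vartriangle_n$ are the nestings, and those of its mirror image $\triangledown_n$ are the crossings. A \emph{$k$-triangulation} of the $n$-gon is a maximal graph on $[n]$ with no $(k+1)$-crossing. These two shapes give the following.

\begin{cor}\label{C:PS}
Every $k$-triangulation of the $n$-gon is minimally $2k$-rigid. So is every maximal graph on $[n]$ with no $(k+1)$-nesting.
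\end{cor}

The first assertion was conjectured by Pilaud and Santos~\cite[Section 8]{PS}. It is classical for $k=1$, and they proved it for $k=2$. To our knowledge it has been open for every $k\ge3$.

For $k$-triangulations we prove a finer statement. Let $V_r$ be the variety of complex symmetric $n\times n$ matrices of rank at most $r$, and let $I\subseteq\QQ[x_{ij}:1\le i\le j\le n]$ be the ideal of $V_{2k+1}$. It is generated by the minors of order $2k+2$. Give $x_{ij}$ the weight
\begin{equation}\label{E:w}
w_{ij}=(j-i)(n-j+i),
\end{equation}
and let $\init(I)$ be the ideal generated by the parts of highest weight of the elements of $I$.

\begin{thm}\label{T:initial}
The minimal primes of $\init(I)$ are the ideals $(x_{ij}: i<j,\ ij\notin T)$, where $T$ runs over the $k$-triangulations of the $n$-gon. Each of them has multiplicity $2^{n-2k-1}$.
\end{thm}

For $k=1$ this multiplicity counts the ways of folding a triangulated polygon along its $n-3$ diagonals.

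The proof of Theorem~\ref{T:initial} also yields a result about arbitrary graphs. Let $v_1,\ldots,v_n$ be vectors of $d$ indeterminates each. Kalai's \emph{hyperconnectivity matrix} $H_d(G)$ has a block of $d$ columns for each vertex and a row for each edge $ij$, $i<j$. This row has $v_j$ in block $i$, $-v_i$ in block $j$, and zeros elsewhere~\cite{Ka85}. The graph is \emph{$d$-hyperconnected} if $H_d(G)$ has rank $dn-\binom{d+1}2$. For a minimally $d$-rigid graph $G$, let $r_d(G)$ be the number of matrices in $V_{d+1}$ that agree with a generic matrix of $V_{d+1}$ on the diagonal and on the edges of $G$. Reading these as Gram matrices, $r_d(G)$ counts the noncongruent realizations of $G$ on the complex $d$-sphere with generic edge lengths.

\begin{thm}\label{T:kalai}
Let $G$ be a graph on $n\ge d+1$ vertices such that the rows of $H_d(G)$ are linearly independent in characteristic $2$. Then $G$ is $d$-independent. If, moreover, $G$ has $dn-\binom{d+1}{2}$ edges, then $r_d(G)\ge2^{n-d-1}$. In particular, every graph that is $d$-hyperconnected in characteristic $2$ is $d$-rigid.
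\end{thm}

Fillings of stack polyominoes with bounded chains were introduced by Jonsson~\cite{Jo} in order to count $k$-triangulations. Krattenthaler~\cite{Kr} connected them with the work of Chen, Deng, Du, Stanley, and Yan~\cite{CDDSY} on crossings and nestings, and asked for the larger picture behind these results. Rubey~\cite{Ru11} proved that the distribution of $\NE$ over the fillings of a moon polyomino is determined by its row lengths, and Poznanovi\'c and Yan~\cite{PY} found a bijective proof. For fillings with at most one $1$ in each column, the same is true of the joint distribution of $\NE$ and $\SE$. Guo and Poznanovi\'c~\cite{GP} proved this for stack polyominoes by means of Hecke insertion, and Bloom and Saracino~\cite{BS} proved their conjecture that it holds for moon polyominoes. For unrestricted fillings the joint version fails, by an example of de Mier~\cite{dM}. Theorem~\ref{T:main} identifies a structure that the unrestricted fillings do share. For all shapes with row lengths $1,\ldots,n-1$, the fillings with $\NE\le k$ and those with $\SE\le k$ are independent sets of the same rigidity matroid.

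The closest earlier work on Corollary~\ref{C:PS} is that of Crespo Ruiz and Santos~\cite{CS24}. Building on the initial ideal of Pfaffians found by Jonsson and Welker~\cite{JW}, they showed that $k$-triangulations are minimally $2k$-hyperconnected. Crespo Ruiz~\cite{Cr} studied the bipartite version, in which an edge $ij$ is regarded as a matrix position, as it is here. Rigidity did not follow, because the implication from hyperconnectivity to rigidity is itself a problem of Kalai~\cite{Ka85,Ka02}. Theorem~\ref{T:kalai} proves this implication in every dimension when hyperconnectivity is taken in characteristic $2$. We do not settle the problem in characteristic $0$. Theorem~\ref{T:initial} is a counterpart of the Jonsson--Welker theorem for symmetric matrices.

Section~\ref{S:tools} collects the results that we quote, and Section~\ref{S:proof} contains the proof of Theorem~\ref{T:main}. In Section~\ref{S:triang} we reduce the symmetric determinantal ring modulo $2$ and prove Theorem~\ref{T:initial}. The same reduction gives Theorem~\ref{T:kalai} in Section~\ref{S:hyper}. Section~\ref{S:discussion} describes the limits of these results.

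\section{Main Tools}\label{S:tools}

The material in this section is known. We state it in the form in which it will be used.

\subsection{Fillings of Moon Polyominoes}

\begin{thm}[{\cite[Theorem 5.1]{Ru11}}]\label{T:rubey}
For all $m$ and $k$, the number of fillings $T$ of a moon polyomino with $|T|=m$ and $\NE(T)\le k$ depends only on the multiset of its row lengths.
\end{thm}

\begin{thm}[\cite{Ru12,SS}]\label{T:pure}
In a given moon polyomino, all maximal fillings with $\NE\le k$ have the same size.
\end{thm}

A $k$-triangulation has $k(2n-2k-1)$ edges~\cite{Na,DKM}. By the two theorems, in every moon polyomino with row lengths $1,\ldots,n-1$, a maximal filling $T$ with $\NE(T)\le k$ satisfies
\begin{equation}\label{E:size}
|T|=k(2n-2k-1)=2kn-\binom{2k+1}{2}.
\end{equation}

\subsection{Matrices of Bounded Rank}

Let $K$ be a field and $\cM$ a moon polyomino. Attach a vector $a_i$ of $k$ indeterminates to each row $i$ and a vector $b_j$ of $k$ indeterminates to each column $j$. For the box $e$ in row $i$ and column $j$, put
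\[
y_e=a_i\cdot b_j=a_{i1}b_{j1}+\cdots+a_{ik}b_{jk}.
\]
We call an exponent vector $\alpha\in\ZZ_{\ge0}^{\cM}$ \emph{admissible} if its support is a filling with $\NE\le k$, and we write $y^\alpha=\prod_e y_e^{\alpha_e}$.

If $\cM$ is a rectangle, the relations among the $y_e$ are generated by the minors of order $k+1$~\cite{DP}. These minors form a Gr\"obner basis whose leading terms are the ne-chains of length $k+1$~\cite{St}. This gives the following.

\begin{thm}[\cite{DP,St}]\label{T:rect}
If $\cM$ is a rectangle, then the products $y^\alpha$ with $\alpha$ admissible are linearly independent over $K$.
\end{thm}

The next result is needed only in Sections~\ref{S:triang} and~\ref{S:hyper}.

\begin{thm}[\cite{HT}]\label{T:degree}
The variety $V_{2k+1}$ has dimension $n+k(2n-2k-1)$. Its degree is $2^{n-2k-1}$ times the degree of the variety of complex skew-symmetric $n\times n$ matrices of rank at most $2k$.
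\end{thm}

Explicitly, with $c=n-2k-1$, the two degrees are $2^cs$ and $s$, where $s$ is the value of the Schur polynomial $s_{(c,c-1,\ldots,1)}$ at $n$ arguments equal to $1/2$.

\subsection{Rigidity and Algebraic Independence}

The following translation is standard; see for example~\cite{GS}. We include the short proof.

\begin{lem}\label{L:rigid}
For a graph $G$ on $[n]$ the following are equivalent.
\begin{itemize}
\item[(a)] $G$ is $d$-independent.
\item[(b)] The polynomials $(p_i-p_j)\cdot(p_i-p_j)$, $ij\in G$, in the $dn$ coordinates of $p_1,\ldots,p_n$ are algebraically independent over $\CC$.
\item[(c)] The entries $S_{ii}$, $i\in[n]$, and $S_{ij}$, $ij\in G$, are algebraically independent functions of $S\in V_{d+1}$.
\end{itemize}
\end{lem}

\begin{proof}
In characteristic $0$, polynomials are algebraically independent if and only if their differentials are linearly independent at a generic point. The linear relations among the differentials in (b) are the stresses.

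For (c), parametrize $V_{d+1}$ by $S_{ij}=u_i\cdot u_j$ with $u_i\in\CC^{d+1}$. A linear relation among the differentials is a symmetric matrix $\Omega$, supported on the diagonal and the edges of $G$, with $\sum_j\Omega_{ij}u_j=0$ for all $i$. Rescaling the $u_j$ does not affect the existence of a nonzero $\Omega$, so we may take $u_j=(p_j,1)$. The last coordinate then says that $\Omega_{ii}=-\sum_{j\neq i}\Omega_{ij}$, and the other coordinates say that the off-diagonal entries form a stress.
\end{proof}

\subsection{Initial Forms and Multiplicities}

Give integer weights to the variables of a polynomial ring over a domain. The \emph{initial form} $\init(f)$ of a nonzero polynomial $f$ is the sum of its terms of highest weight. It satisfies $\init(fg)=\init(f)\init(g)$. For an ideal $J$, the initial forms of its elements generate an ideal $\init(J)$. Over a field, a homogeneous ideal and its initial ideal have the same Hilbert function.

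\begin{lem}\label{L:initial}
If $\init(f_1),\ldots,\init(f_m)$ are linearly (resp.\ algebraically) independent over a field, then so are $f_1,\ldots,f_m$.
\end{lem}

\begin{proof}
In a nontrivial linear relation among the $f_i$, take the highest weight that occurs in an $f_i$ with nonzero coefficient. The terms of that weight give a nontrivial relation among the $\init(f_i)$. For algebraic independence, apply this to the monomials in the $f_i$.
\end{proof}

We write $\ell$ for the length of a module. The \emph{multiplicity} of a minimal prime $\fq$ of an ideal $J\subseteq R$ is $\ell((R/J)_\fq)$.

\begin{lem}[{\cite[Appendix A.2]{Fu}}]\label{L:mult}
Let $\cO$ be a Noetherian local domain of dimension $2$, and let $f,g$ be elements of its maximal ideal such that $\cO/(f,g)$ has finite length. Then
\[
\sum_{\fp}\ell\big((\cO/(f))_\fp\big)\,\ell\big(\cO/(\fp,g)\big)
=\sum_{\fq}\ell\big((\cO/(g))_\fq\big)\,\ell\big(\cO/(\fq,f)\big),
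\]
where $\fp$ runs over the minimal primes of $(f)$ and $\fq$ over those of $(g)$.
\end{lem}

Both sides equal the Euler characteristic of the Koszul complex of $f$ and $g$.

\section{Proof of the Main Theorem}\label{S:proof}

The proof has two steps. We first turn the enumerative statement of Theorem~\ref{T:rubey} into the algebraic independence of the polynomials $y_e$, $e\in T$. We then show that, up to sign, these polynomials are initial forms of squared distances in dimension $2k$.

The first step can also be extracted from the work of Knutson and Miller~\cite{KM}, through the pipe dreams of~\cite{Ru12,SS}. The argument below uses only the counting of fillings.

\begin{prop}\label{P:basis}
Let $\cM$ be a moon polyomino and $K$ a field. The products $y^\alpha$ with $\alpha$ admissible form a basis of the algebra $B(\cM)=K[y_e:e\in\cM]$. In particular, if $\NE(T)\le k$, then the $y_e$, $e\in T$, are algebraically independent over $K$.
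\end{prop}

\begin{proof}
Grade $B(\cM)$ so that each $y_e$ has degree $1$, and fix a degree $N\ge1$. Let $h(\cM)$ be the number of admissible vectors with sum $N$. A given set of $m$ boxes is the support of $\binom{N-1}{m-1}$ vectors with sum $N$. Hence, by Theorem~\ref{T:rubey}, $h(\cM)$ depends only on the row lengths of $\cM$.

We claim that the admissible products span $B(\cM)_N$. Give the box with Cartesian coordinates $(r,s)$ the weight $rs$. Suppose that the support of $\alpha$ contains an ne-chain of length $k+1$. The $(k+1)^2$ boxes in the rows and columns of this chain all lie in $\cM$. The corresponding matrix of $y_e$'s has rank at most $k$, so its determinant vanishes. By the rearrangement inequality, the chain is the only term of highest weight in this determinant. Thus $y^\alpha$ is a linear combination of products of degree $N$ and smaller weight. There are finitely many products of degree $N$, so the claim follows by induction.

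Since the rows of $\cM$ are nested, sorting its rows and columns by length produces a Ferrers shape $\cF$, with the longest row at the bottom and the longest column on the left. Sorting only renames the vectors $a_i$ and $b_j$, so $B(\cM)$ and $B(\cF)$ are isomorphic graded algebras. If a sequence of boxes of $\cF$ moves up and to the right, its bounding rectangle lies southwest of its last box, and hence in $\cF$. A vector that is admissible for $\cF$ is therefore admissible for a rectangle containing $\cF$. By Theorem~\ref{T:rect},
\[
\dim B(\cM)_N=\dim B(\cF)_N\ge h(\cF)=h(\cM).
\]
So the spanning family of $h(\cM)$ admissible products is a basis. The last assertion holds because every vector supported on $T$ is admissible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Turning $\cM$ upside down exchanges $\NE$ and $\SE$ and does not change $G(T)$. We may therefore assume that $\NE(T)\le k$.

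Write each point as $p_i=(p_i',p_i'')$, where $p_i'$ and $p_i''$ have $k$ coordinates each. Make the invertible linear change of variables
\[
a_i=p_i'+\sqrt{-1}\,p_i'',\qquad b_i=p_i'-\sqrt{-1}\,p_i''.
\]
The squared distance between $p_i$ and $p_j$ becomes
\begin{equation}\label{E:dist}
f_{ij}=(a_i-a_j)\cdot(b_i-b_j)=-\,a_i\cdot b_j+a_i\cdot b_i+a_j\cdot b_j-a_j\cdot b_i .
\end{equation}
Give every coordinate of $a_i$ the weight $-i$ and every coordinate of $b_i$ the weight $i$. The four summands in~\eqref{E:dist} have weights $j-i$, $0$, $0$, and $i-j$. Consequently
\[
\init(f_{ij})=-\,a_i\cdot b_j\qquad\text{for all } i<j.
\]
This is $-y_e$, where $e$ is the box of $\cM$ in row $i$ and column $j$. By Proposition~\ref{P:basis} and Lemma~\ref{L:initial}, the polynomials $f_{ij}$, $ij\in G(T)$, are algebraically independent over $\CC$. By Lemma~\ref{L:rigid}, $G(T)$ is $2k$-independent. If $T$ is maximal, then $G(T)$ has $2kn-\binom{2k+1}2$ edges by~\eqref{E:size}, so it is minimally $2k$-rigid.
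\end{proof}

In the plane, the factorization in~\eqref{E:dist} was used together with valuations by Capco et al.~\cite{CGGKLS} to count realizations of rigid graphs.

\begin{exa}
Let $k=1$ and let $T=\{12,13,14,23,34\}$ be a triangulation of the square. Up to sign, the initial forms of its squared edge lengths are $a_1b_2$, $a_1b_3$, $a_1b_4$, $a_2b_3$, $a_3b_4$, and these monomials are algebraically independent. Adding the edge $24$ creates a $2$-crossing, and with it the relation $(a_1b_3)(a_2b_4)=(a_1b_4)(a_2b_3)$.
\end{exa}

\section{Special case: $k$-triangulations}\label{S:triang}

In this section we prove Theorem~\ref{T:initial}. The idea comes from a classical feature of characteristic $2$. The bilinear form attached to a nondegenerate quadratic form in $2k+1$ variables is then alternating, of rank $2k$. This allows us to carry information from Pfaffians to symmetric minors.

We write $K[x]$ for $K[x_{ij}:1\le i\le j\le n]$, with the weights~\eqref{E:w}, and we put $c=n-2k-1$. A set of edges is identified with the product of its variables.

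\medskip
\textbf{1.} We begin with the initial forms of principal minors and Pfaffians. Weights of the kind~\eqref{E:w} were used for Pfaffians in~\cite{CS24}.

\begin{lem}\label{L:weight}
Let $U=\{u_1<\cdots<u_{2k+2}\}\subseteq[n]$ and put $w_{ji}=w_{ij}$. Among the permutations $\sigma$ of $U$, the sum $\sum_{u\in U}w_{u\sigma(u)}$ is maximized only by the involution $\sigma_0$ that exchanges $u_r$ and $u_{r+k+1}$ for $1\le r\le k+1$.
\end{lem}

\begin{proof}
Call a pair of sides of the $n$-gon a \emph{cut}. It divides the vertices into two arcs, and $w_{ij}$ is the number of cuts that separate $i$ from $j$. Suppose that a cut leaves $s\le k+1$ elements of $U$ on one side. It separates $u$ from $\sigma(u)$ for at most $2s$ elements $u$. The permutation $\sigma_0$ attains this bound for every cut, because at most $k+1$ cyclically consecutive elements of $U$ never include a pair $u,\sigma_0(u)$.

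Now suppose that $\sigma(u)\neq\sigma_0(u)$ for some $u$. Then $u$ and $\sigma(u)$ lie in a set of $k+1$ cyclically consecutive elements of $U$. For a cut that separates this set from the rest of $U$, the permutation $\sigma$ falls short of the bound $2k+2$.
\end{proof}

Thus, up to sign, the initial form of the Pfaffian on $U$ is the $(k+1)$-crossing on $U$, and the initial form of the symmetric principal minor on $U$ is the square of this crossing.

Let $P_K\subseteq K[x]$ be generated by the Pfaffians of order $2k+2$ in the variables $x_{ij}$, $i<j$, and let $C_K\subseteq K[x]$ be generated by the $(k+1)$-crossings. Put
\[
g_{ij}=a_i\cdot b_j-a_j\cdot b_i\qquad(i<j).
\]
The next lemma restates results of~\cite{DP,JW}. It follows quickly from Proposition~\ref{P:basis}.

\begin{lem}\label{L:pf}
Over any field $K$, the ideal $P_K$ is the kernel of the homomorphism that fixes each $x_{ii}$ and sends $x_{ij}$ to $g_{ij}$ for $i<j$. Moreover $\init(P_K)=C_K$. In particular, $P_K$ is prime and its Hilbert function does not depend on $K$.
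\end{lem}

\begin{proof}
The alternating matrix $(g_{ij})$ has rank at most $2k$, so $P_K$ lies in the kernel. By Lemma~\ref{L:weight}, the monomials outside $C_K$ span $K[x]/P_K$. For the weights on $a$ and $b$ used in Section~\ref{S:proof} we have $\init(g_{ij})=a_i\cdot b_j$. By Proposition~\ref{P:basis} for $\triangledown_n$ and Lemma~\ref{L:initial}, the images of the monomials outside $C_K$ are linearly independent. Hence $P_K$ equals the kernel and has the same Hilbert function as $C_K$. Since $C_K\subseteq\init(P_K)$, these two ideals are equal.
\end{proof}

\textbf{2.} Next we choose an integral form of $V_{2k+1}$. Let $S$ be the symmetric matrix with $S_{ii}=2x_{ii}$ and $S_{ij}=x_{ij}$ for $i<j$. This rescaling of the diagonal does not affect Theorem~\ref{T:initial}. With new variables $z_1,\ldots,z_n$, define $\varphi:\ZZ[x]\to\ZZ[a,b,z]$ by
\[
\varphi(x_{ii})=a_i\cdot b_i+z_i^2,\qquad
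\varphi(x_{ij})=a_i\cdot b_j+a_j\cdot b_i+2z_iz_j\quad(i<j).
\]
Let $J=\ker\varphi$ and $A=\ZZ[x]/J$. The matrix $\varphi(S)$ is the Gram matrix of the vectors $(a_i,b_i,z_i)$ for a nondegenerate symmetric bilinear form on $\CC^{2k+1}$. Therefore $A\otimes\CC$ is the coordinate ring of $V_{2k+1}$, and $J\otimes\QQ=I$. We write $\bar\varphi:\FF_2[x]\to\FF_2[a,b,z]$ for the reduction of $\varphi$, and $P$ for $P_{\FF_2}$.

\begin{prop}\label{P:mod2}
The kernel of $\bar\varphi$ is $P$. The image of $P$ is the only minimal prime of $A/2A$, and the localization of $A/2A$ at this prime has length $2^c$.
\end{prop}

\begin{proof}
For $i<j$ we have $\bar\varphi(x_{ij})=g_{ij}$, which does not involve $z$. The elements $\bar\varphi(x_{ii})=a_i\cdot b_i+z_i^2$ are algebraically independent over $\FF_2[a,b]$. So $\ker\bar\varphi=P$ by Lemma~\ref{L:pf}.

Let $\bar J$ be the image of $J$ in $\FF_2[x]$, so that $A/2A=\FF_2[x]/\bar J$. Then $\bar J\subseteq P$. The principal minors of $S$ of order $2k+2$ lie in $J$. Since $S$ is alternating modulo $2$, they reduce to the squares of the Pfaffians. Hence $P$ is the radical of $\bar J$.

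It follows that the degree of $A/2A$ is the required length times the degree of $\FF_2[x]/P$. The graded pieces of $A$ are free abelian groups of finite rank, so $A/2A$ has the same Hilbert function as $A\otimes\CC$. By Lemma~\ref{L:pf}, $\FF_2[x]/P$ has the same Hilbert function as $\CC[x]/P_\CC$. By Theorem~\ref{T:degree}, the ratio of the two degrees is $2^c$.
\end{proof}

\textbf{3.} Passing to an initial ideal need not commute with reduction modulo $2$. We compare the two operations by performing both in one local ring of dimension $2$.

\begin{proof}[Proof of Theorem~\ref{T:initial}]
Let $t$ be a new variable, and let $\tilde A\subseteq\ZZ[t,a,b,z]$ be the image of $\ZZ[t,x]$ under $x_{ij}\mapsto t^{w_{ij}}\varphi(x_{ij})$. It is a domain, and we keep the names $x_{ij}$ for its generators. The kernel of this map is homogeneous when $t$ is given weight $1$. It is therefore spanned by the polynomials $t^mf(t^{-w_{ij}}x_{ij})$, where $f\in J$ and $m$ is at least the highest weight in $f$. Consequently
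\begin{equation}\label{E:fibres}
\tilde A/(t)=\ZZ[x]/\init(J),\qquad \tilde A[t^{-1}]\cong A[t,t^{-1}].
\end{equation}
Let $\fp$ be the kernel of the reduction map $\tilde A\to\FF_2[t,a,b,z]$. It is a prime that contains $2$ but not $t$. The argument just given, applied to $\bar\varphi$, together with Proposition~\ref{P:mod2} and Lemma~\ref{L:pf}, shows that
\begin{equation}\label{E:SR}
\tilde A/(\fp,t)=\FF_2[x]/\init(P)=\FF_2[x]/C_{\FF_2}.
\end{equation}

Fix a $k$-triangulation $T$. Let $X$ be the set of variables $x_{ij}$ with $i<j$ and $ij\notin T$, and let $Y$ be the set of all remaining variables $x_{ij}$. The ring~\eqref{E:SR} is reduced, and $X$ generates one of its minimal primes. The preimage of this prime in $\tilde A$ is $\fm=(2,t,X)$. Put $\cO=\tilde A_\fm$. Then $\cO/(\fp,t)$ is a field, and the elements of $Y$ are units of $\cO$.

If $x_{ij}\in X$, then $T\cup\{ij\}$ contains a $(k+1)$-crossing through $ij$. By Lemma~\ref{L:weight}, the square of this crossing lies in $\init(J)$. Its other factors are units, so
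\begin{equation}\label{E:nil}
x_{ij}^2\in t\cO\qquad\text{for all } x_{ij}\in X.
\end{equation}
Hence $\cO/(2,t)$ has finite length and $\dim\cO\le2$. The chain $0\subsetneq\fp\subsetneq\fm$ shows that $\dim\cO=2$. By Krull's principal ideal theorem, the minimal primes of $(2)$ and of $(t)$ in $\cO$ differ from $\fm$. We now determine them.

A minimal prime of $(2)$ cannot contain $t$. By the second part of~\eqref{E:fibres} and Proposition~\ref{P:mod2}, it equals $\fp$, and $\ell((\cO/(2))_\fp)=2^c$.

A minimal prime of $(t)$ contains $X$, by~\eqref{E:nil}. The ring $\cO/(t,X)$ is a quotient of the discrete valuation ring $\ZZ[Y]_{(2)}$. It has a nonmaximal prime, so it is equal to this valuation ring. Thus $\fq=(t,X)$ is the only minimal prime of $(t)$, and $\cO/(\fq,2)$ is a field.

Lemma~\ref{L:mult}, with $f=2$ and $g=t$, now gives $\ell((\cO/(t))_\fq)=2^c$. The prime $\fq$ contains no nonzero integer. So, by the first part of~\eqref{E:fibres}, the ring $(\cO/(t))_\fq$ is the localization of $\QQ[x]/\init(I)$ at $(X)$. Therefore $(X)$ is a minimal prime of $\init(I)$ of multiplicity $2^c$.

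Finally, $\init(I)$ contains the square of every $(k+1)$-crossing. Any prime containing $\init(I)$ therefore contains $C_\QQ$, and hence contains the ideal $(X)$ of some $k$-triangulation. So there are no other minimal primes.
\end{proof}

\section{Hyperconnectivity in characteristic two}\label{S:hyper}

In this section we apply Proposition~\ref{P:mod2} to arbitrary graphs. We keep the notation of Section~\ref{S:triang}.

\begin{prop}\label{P:transfer}
Let $G$ be a graph on $[n]$ such that the polynomials $g_{ij}$, $ij\in G$, are algebraically independent over $\FF_2$. Then $G$ is $2k$-independent. If $G$ has $k(2n-2k-1)$ edges, then $r_{2k}(G)\ge2^{n-2k-1}$.
\end{prop}

\begin{proof}
Let $Y$ consist of the variables $x_{ii}$, $i\in[n]$, and $x_{ij}$, $ij\in G$. Their images under $\bar\varphi$ are algebraically independent over $\FF_2$, since $z_i$ occurs in $\bar\varphi(x_{ii})$ and nowhere else. If their images under $\varphi$ satisfied a polynomial relation over $\CC$, they would satisfy one whose coefficients are integers with greatest common divisor $1$. Reducing it modulo $2$ gives a contradiction. By Lemma~\ref{L:rigid}, $G$ is $2k$-independent.

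Now assume that $G$ has $k(2n-2k-1)$ edges. Then $|Y|=\dim V_{2k+1}$, so the fraction field $L$ of $A$ is a finite extension of $\QQ(Y)$. Since $A\otimes\CC$ is a domain, $[L:\QQ(Y)]$ is the degree of the projection $V_{2k+1}\to\CC^Y$, which is $r_{2k}(G)$.

Let $\cO$ be the localization of $A$ at the preimage of $P$. As $Y$ is algebraically independent modulo $P$, the ring $\cO$ contains the discrete valuation ring $R=\ZZ[Y]_{(2)}$. By Proposition~\ref{P:mod2}, $\cO/2\cO$ has length $2^c$. Its dimension over the field $R/2R$ is therefore at least $2^c$. Choose $2^c$ elements of $\cO$ whose images in $\cO/2\cO$ are linearly independent over $R/2R$. A nontrivial linear relation among them over $\QQ(Y)$ could be scaled to have its coefficients in $R$ and not all in $2R$, which is impossible. Hence $[L:\QQ(Y)]\ge2^c$.
\end{proof}

\begin{cor}
If $T$ is a maximal filling as in Theorem~\ref{T:main}, then $r_{2k}(G(T))\ge2^{n-2k-1}$.
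\end{cor}

\begin{proof}
We have $\init(g_{ij})=a_i\cdot b_j$. So Proposition~\ref{P:basis} over $\FF_2$ and Lemma~\ref{L:initial} show that $G(T)$ satisfies the hypothesis of Proposition~\ref{P:transfer}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:kalai}]
Suppose first that $d=2k$. In characteristic $2$, the Jacobian matrix of the $g_{ij}$, $ij\in G$, is $H_d(G)$ with $v_i=(b_i,a_i)$. Its rows are independent, and this forces the $g_{ij}$ to be algebraically independent over $\FF_2$. Indeed, if $F$ were a nonzero relation of least degree, then by the chain rule all its partial derivatives would be relations too, and hence zero. Then $F$ would be the square of a relation of smaller degree. Proposition~\ref{P:transfer} now applies.

Suppose next that $d$ is odd. Let $G^+$ be obtained by joining a new vertex $0$ to every vertex of $G$. In $H_{d+1}(G^+)$, specialize the vector of vertex $0$ to $(0,\ldots,0,1)$ and the vector of vertex $i\ge1$ to $(v_i,0)$. For $i\ge1$, the last column of block $i$ then has its only nonzero entry in row $0i$. A relation among the rows therefore involves only the edges of $G$, and is a relation among the rows of $H_d(G)$. So the rows of $H_{d+1}(G^+)$ are independent in characteristic $2$, and the even case applies to $G^+$. If $G$ has $dn-\binom{d+1}2$ edges, then $G^+$ has $(d+1)(n+1)-\binom{d+2}2$ edges, so that $r_{d+1}(G^+)\ge2^{n-d-1}$.

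It remains to return to $G$. A symmetric matrix $(S_{ij})_{0\le i,j\le n}$ with $S_{00}\neq0$ is determined by its row $0$ and its Schur complement
\[
S'_{ij}=S_{ij}-S_{0i}S_{0j}/S_{00}\qquad(1\le i,j\le n),
\]
and it has rank at most $d+2$ exactly when $S'\in V_{d+1}$. Once row $0$ is given, prescribing $S_{ij}$ is the same as prescribing $S'_{ij}$. Hence condition (c) of Lemma~\ref{L:rigid} for $G^+$ in dimension $d+1$ is equivalent to the same condition for $G$ in dimension $d$. For the same reason, $r_d(G)=r_{d+1}(G^+)$ in the minimally rigid case.

For the last assertion of the theorem, apply the first one to the subgraph given by a maximal set of independent rows of $H_d(G)$.
\end{proof}

\section{Discussion}\label{S:discussion}

We close with some consequences of our results and some limits to them.

\medskip
\textbf{1.} The dimension $2k$ in Theorem~\ref{T:main} cannot be lowered. By~\eqref{E:size}, a maximal filling gives $n-2k$ more edges than a $(2k-1)$-independent graph can have.

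\medskip
\textbf{2.} A union of $k$ noncrossing graphs on $[n]$ has no $(k+1)$-crossing, and a union of $k$ nonnesting graphs has no $(k+1)$-nesting. So every graph of page number at most $k$, and every graph of queue number at most $k$, is $2k$-independent. The two kinds of layers cannot be mixed. The complete graph $K_6$ is the union of the noncrossing graph $\{12,23,34,45,56,16,15,25,35\}$ and the nonnesting graph $\{13,14,24,26,36,46\}$. It has $15$ edges, while a $4$-independent graph on six vertices has at most $14$.

\medskip
\textbf{3.} Not every minimally rigid graph comes from a filling. Since $\init(g_{ij})=a_i\cdot b_j$, the matrix $H_{2k}(G(T))$ has independent rows in characteristic $0$ whenever $\NE(T)\le k$. The graph $K_{3,3}$ is minimally $2$-rigid, but the rows of $H_2(K_{3,3})$ are dependent~\cite{Ka85}.

\medskip
\textbf{4.} Two stronger statements are not proved here. First, Crespo Ruiz and Santos~\cite{CS25} conjectured that $k$-triangulations remain independent for generic points on the moment curve in $\RR^{2k}$. Our proof treats all coordinates of the points as independent variables and does not give this. Second, Theorem~\ref{T:kalai} shows that a counterexample to Kalai's problem in characteristic $0$ would be a graph for which the rank of $H_d(G)$ drops modulo $2$. We do not know whether this rank can depend on the characteristic.

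\end{document}
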